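# Weak-coupling laws for the two-body mass in a non-isolated flat band

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the effective mass $m_b$ of a bound pair can depend on a weak onsite attraction $U$ in a time-reversal-symmetric lattice with finite-range hopping and a flat lowest band. The dimension, the number of bands and the band touchings are arbitrary, and the pairing need not be uniform. We prove that $1/m_b$ never exceeds a constant times $\sqrt U$, and that $1/m_b\sim cU^\alpha\ln^p(1/U)$ with rational exponents. For flat bands that connect the lattice, we find the complete list of possible exponents in every dimension and realize each entry. In two dimensions the laws are $U^\alpha$ for any rational $\alpha\in[1/2,1]$, and $U^\alpha\ln(1/U)$ for $\alpha=3/4,5/6,7/8,\dots$ or $1$. The exponent $\alpha$ is fixed by the band energies alone. As applications, we obtain the exact small-$U$ mass on the Mielke checkerboard lattice and an exact $U^{3/4}$ law for a two-band singular flat band.

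## I. Introduction

A particle in a flat Bloch band has no group velocity, but two such particles can bind and travel together. The mass of this pair is a simple, exactly computable indicator of flat-band superfluidity [1,2]. For an isolated flat band with uniform pairing, the inverse mass is linear in a weak attraction $U$. Its coefficient is the integrated quantum metric [2], minimized over the orbital positions [3].

Less is known when the flat band touches other bands. Iskin [4] split the two-band inverse mass into an intraband term and a quantum-metric term, fitted it to $U\ln(1/U)$ on the Mielke lattice, and proposed this as the generic form for non-isolated flat bands. The mass formula was later extended to any number of bands [5] and to nonuniform pairing [6]. The same logarithm appears in mean-field theory [7,8]. Jiang, Törmä and Barlas [9] found it there for rotationally symmetric touchings of any order, and described it as a general feature of singular flat bands. Numerical work on chains, however, found a sublinear power law for the superfluid weight [10]. To our knowledge, it has not been determined which weak-coupling laws can occur, or how light a touching can make the pair.

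Here we answer both questions for the exact, unprojected two-body problem. Consider a connected $d$-dimensional lattice with $N_b$ sublattices, hopping range $L$ and total bandwidth $W$, whose lowest band is flat. Let $1/m_b$ be a diagonal element of the inverse-mass tensor of the lowest bound state, in any lattice basis. We prove three statements.

**(A)** For every $U>0$,

$$0<\frac1{m_b}\le \frac12N_b^{9/2}L^2\sqrt{WU}.\tag{1}$$

Moreover, there are $c>0$ and rational $\alpha,p$ such that

$$\frac1{m_b}\sim c\,U^\alpha\ln^p(1/U)\qquad(U\to0^+).\tag{2}$$

**(B)** Call the flat band *connected* if any two sites are joined by a chain of nonzero real-space matrix elements of its projector. A pair $(\alpha,p)$ occurs for some connected flat band in dimension $d$ if and only if $p$ is an integer and one of the following holds:

$$\begin{aligned}
&\text{(i)} && \alpha=\tfrac12, && p=0;\\
&\text{(ii)} && \alpha\in\mathbb Q\cap(\tfrac12,1], && 0\le p\le d-2;\\
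&\text{(iii)} && \alpha=1\ \text{ or }\ \alpha=1-\tfrac1{2n}\ (n=2,3,\dots), && p=d-1.
\end{aligned}\tag{3}$$

In particular, the power of $U$ in Eq. (1) is optimal.

**(C)** For a connected flat band, $\alpha$ depends only on the band energies. If $\alpha<1$, then $1/m_b$ has the same order as its intraband part. If $\alpha=1$ and $p\ge1$, it exceeds that part by at most one logarithm.

In Sec. II we write the mass in variational form. In Sec. III we prove (A) and (C), and in Sec. IV we prove (B). Section V treats two lattices explicitly, and Sec. VI concludes.

## II. Variational Formulation

We label sites by $u=(\mathbf R,S)$ with $\mathbf R\in\mathbb Z^d$, and write $R_u$ for the first component of $\mathbf R$. The spin-$\uparrow$ hopping matrix is $h$, and by time reversal the spin-$\downarrow$ one is its complex conjugate. The entries of the Bloch matrix $h_{\mathbf k}$ are trigonometric polynomials of degree at most $L$ in each $k_j$.

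We put the flat band, which may be degenerate, at zero energy. Thus $0\le h_{\mathbf k}\le W$ and $\det h_{\mathbf k}\equiv0$. The band energies are $\varepsilon_n$, and $P$ projects onto $\ker h$. We set $\hbar=1$ and define $1/m_b=\partial^2E_{\mathbf q}/\partial q_1^2$ at $\mathbf q=0$, where $E_{\mathbf q}$ is the lowest two-body energy.

Throughout, $\int_{\mathbf k}$ is the Brillouin-zone average and a prime means $\partial/\partial k_1$. We write $f\lesssim g$ for $f\le Cg$ with $C$ depending only on the lattice, and $f\asymp g$ if also $g\lesssim f$. The symbol $\sim$ means that the ratio tends to one.

Viewed as a matrix in the two positions, the wave function of energy $E=-2\eta<0$ obeys $(h+\eta)\Psi+\Psi(h+\eta)=U\,\mathrm{diag}\,\Psi$. Solving for $\Psi$ shows that $\beta_u=\Psi(u,u)$ satisfies

$$\beta_u=U\sum_v\mathcal K(u,v)\beta_v,\qquad \mathcal K(u,v)=\int_0^\infty d\tau\,\big|e^{-\tau(h+\eta)}(u,v)\big|^2.\tag{4}$$

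The Bloch transform $\mathcal K_{\mathbf q}$ is an $N_b\times N_b$ matrix. Its entries are $\mathbf k$ averages of entries of the inverse of the map $X\mapsto(h_{\mathbf k+\mathbf q}+\eta)X+X(h_{\mathbf k}+\eta)$. It is therefore analytic in $\mathbf q$ and in $\eta>0$.

The kernel $\mathcal K(u,v)$ is nonnegative, and it is positive on every hopping bond. By the Perron–Frobenius theorem, the top eigenvalue $\lambda_{\mathbf q}$ is largest at $\mathbf q=0$. There it is simple and has a positive eigenvector, which we normalize by $\sum_S\beta_S^2=1$. The ground state is fixed by $U\lambda_0=1$.

Put $w_n=\varepsilon_n+\eta$ and regard $\beta$ as a diagonal matrix. In the band basis,

$$\lambda_0=\int_{\mathbf k}\sum_{nm}\frac{|\beta_{nm}|^2}{w_n+w_m},\qquad Z\equiv\frac{\partial\lambda_0}{\partial E}=\int_{\mathbf k}\sum_{nm}\frac{|\beta_{nm}|^2}{(w_n+w_m)^2}.$$

The weights $|\beta_{nm}|^2$ sum to one, so $\lambda_0\le1/(2\eta)$ and $\lambda_0^2\le Z\le\lambda_0/(2\eta)$. A uniform trial vector gives $\lambda_0\ge1/(2N_b\eta)$ because of the flat band. Hence

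$$U/N_b\le2\eta\le U,\qquad U^{-2}\le Z\le N_bU^{-2}.\tag{5}$$

Let $\sum'$ run over $u$ in one cell and over all $v$. For a Bloch wave $f_u=\beta_u\phi_u$ with $\phi_u=z_Se^{iqR_u}$, Eq. (4) gives, per cell,

$$\langle f,(\lambda_0-\mathcal K)f\rangle=\tfrac12{\sum}'\beta_u\beta_v\,\mathcal K(u,v)\,|\phi_u-\phi_v|^2.$$

The top eigenvector is analytic in $q$, so we may minimize over $z_S=1+q(\chi_S+i\xi_S)+O(q^2)$ with real $\chi$ and $\xi$. At order $q^2$, $\chi$ only adds a nonnegative term. Differentiating $U\lambda_{\mathbf q}(E_{\mathbf q})=1$ then yields

$$\frac1{m_b}=\frac1Z\min_\xi\mathcal Q(\xi),\qquad\mathcal Q(\xi)={\sum}'\beta_u\beta_v\,\mathcal K(u,v)\,(R_u-R_v+\xi_u-\xi_v)^2,\tag{6}$$

where $\xi_u$ depends only on the sublattice. The minimum is positive, because a chain of bonds joins any site to its translate by the first lattice vector.

Equation (6) is a variational form of the mass formula of Ref. [6]. For the projected problem with uniform pairing, the minimum over orbital positions is due to Ref. [3], and its form as a resistor network appears in Ref. [11]. We use it only as a starting point.

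Next we remove the pair amplitudes. In the band basis, $(e^{-\tau(h+\eta)})'$ has entries $h'_{nm}(e^{-\tau w_n}-e^{-\tau w_m})/(w_n-w_m)$. Parseval's identity therefore gives

$$J(\eta)\equiv{\sum}'\mathcal K(u,v)(R_u-R_v)^2=\int_{\mathbf k}\sum_{nm}\frac{|h'_{nm}|^2}{2w_nw_m(w_n+w_m)}.\tag{7}$$

Up to a common normalization, the terms with $n=m$ and $n\ne m$ are the intraband and quantum-metric contributions of Refs. [4,5]. Choosing $\xi=0$ in Eq. (6) gives $1/m_b\le U^2J(\eta)$.

It is convenient to introduce a smoothed flat-band projector and its integrated metric,

$$\Pi_{\mathbf k}=\frac{\eta}{h_{\mathbf k}+\eta},\qquad G(\eta)=\int_{\mathbf k}\mathrm{tr}\,\Pi'^2=\eta^2\int_{\mathbf k}\sum_{nm}\frac{|h'_{nm}|^2}{w_n^2w_m^2}.\tag{8}$$

The $\eta$ derivative of $1/[w_nw_m(w_n+w_m)]$ is $-[1+2w_nw_m/(w_n+w_m)^2]/(w_nw_m)^2$, and the bracket lies between $1$ and $3/2$. Consequently

$$\frac12\int_\eta^\infty\frac{G(\zeta)}{\zeta^2}d\zeta\le J(\eta)\le\frac34\int_\eta^\infty\frac{G(\zeta)}{\zeta^2}d\zeta.\tag{9}$$

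## III. Finite-Range Lattices

Write $\mathbf k=(k_1,\mathbf y)$, and let $\gamma(\mathbf y,\eta)$ be the average of $\mathrm{tr}\,\Pi'^2$ over $k_1$. Thus $G$ is the average of $\gamma$ over $\mathbf y$. The finite hopping range makes $\Pi$ a rational function on each line of fixed $\mathbf y$. The analogous property of $P$ was used in Ref. [12] to bound the metric of an isolated flat band by a decay length.

The real and imaginary parts of each entry of $\Pi$ are ratios of trigonometric polynomials of degree at most $N_bL$. Unless constant, each takes any value at most $2N_bL$ times per period. Since $0\le\Pi\le1$, each ranges over an interval of length at most one. Its total variation is thus at most $2N_bL$, for all $\eta$ and $\mathbf y$. Summing over the entries gives

$$\gamma(\mathbf y,\eta)\le\frac{2N_b^3L}{\pi}\max_{k_1}\|\Pi'\|,\tag{10}$$

where $\|\cdot\|$ is the operator norm.

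For a fixed unit vector $\psi$, the function $f=\langle\psi|h_{\mathbf k}|\psi\rangle$ takes values in $[0,W]$. Bernstein's inequality gives $|f''|\le L^2W/2$. Taylor's formula and $f\ge0$ then give

$$|f'|\le L\sqrt{Wf}\le\tfrac12L\sqrt{W/\eta}\,(f+\eta).$$

Hence $(h+\eta)^{-1/2}h'(h+\eta)^{-1/2}$ has norm at most $\tfrac12L\sqrt{W/\eta}$, and so does $\Pi'=-\eta(h+\eta)^{-1}h'(h+\eta)^{-1}$. Equations (9) and (10) now give

$$\gamma\le\frac{N_b^3L^2}{\pi}\sqrt{\frac W\eta},\qquad J\le\frac{N_b^3L^2\sqrt W}{2\pi\,\eta^{3/2}}.\tag{11}$$

Together with $1/m_b\le U^2J$, Eq. (5) and $\sqrt2/\pi<1/2$, this proves Eq. (1).

To prove Eq. (2), we use a theorem on parametric integrals [13]. If a semialgebraic function of $(\mathbf x,\eta)$ is integrable in $\mathbf x$ for each $\eta$, its integral is a polynomial in globally subanalytic functions of $\eta$ and their logarithms. Near $\eta=0^+$ the integral is therefore a polynomial in $\ln\eta$ whose coefficients are convergent Puiseux series. Such functions form a ring, and each nonzero member satisfies

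$$f(\eta)\sim c\,\eta^{a}\ln^b(1/\eta),\qquad c\neq0,\quad a\in\mathbb Q,\quad b\in\{0,1,2,\dots\}.\tag{12}$$

In the variables $\tan(k_j/2)$, this applies to $G$, to the entries of $\mathcal K_0$, and to their derivatives in $q_1$ and $\eta$.

The eigenvalue $\lambda_0=1/U$ is algebraic over this ring. The products $\beta_S\beta_{S'}$ are rational in $\lambda_0$ and $\mathcal K_0$, and the minimum in Eq. (6) is rational in the coefficients of $\mathcal Q$. Thus $U$ and $1/m_b$ are positive analytic functions $f(\eta)$, each obeying a nontrivial equation $\sum_jc_j(\eta)f^j=0$ whose nonzero coefficients have the form (12).

The two largest terms of such an equation must be comparable. So $f$ is comparable to one of finitely many monomials $M=\eta^a\ln^b(1/\eta)$ with rational $a,b$, and by continuity it is the same one for all small $\eta$. Dividing the equation by its leading monomial shows that all limit points of $f/M$ are roots of one nonzero polynomial. By continuity again, $f/M$ converges. Since $U\asymp\eta$, the ratio $U/\eta$ has a positive limit, and Eq. (2) follows. This proves (A).

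From now until the end of Sec. IV the flat band is connected, and we show that $G$ alone fixes the exponents. Since $e^{-\tau h}(u,v)\to P(u,v)$ as $\tau\to\infty$, we have $2\eta\,\mathcal K(u,v)\to|P(u,v)|^2$ as $\eta\to0$. Choose finitely many pairs $(u,v)$ with $P(u,v)\neq0$ that link all sites of cell $\mathbf 0$ and of its translate by the first lattice vector. For small $\eta$ we have $\mathcal K\gtrsim1/\eta$ on these pairs.

Equations (4) and (5) then give $\beta_u\asymp\beta_v$ on them, so every $\beta_S\asymp1$. Let $\Delta=\max|\xi_S-\xi_{S'}|$. The Cauchy–Schwarz inequality along the chosen chains gives $\mathcal Q(\xi)\gtrsim(1+\Delta^2)/\eta$. Since $\sum'\mathcal K\le N_b/(2\eta)$,

$$J\asymp\mathcal Q(0)\le2\mathcal Q(\xi)+N_b\Delta^2/\eta\lesssim\mathcal Q(\xi)\quad\text{for every }\xi.$$

Thus $1/m_b\asymp U^2J$ and $J\gtrsim1/\eta$.

By Eq. (12), $G\sim c\,\eta^{-\sigma}\ln^p(1/\eta)$ with an integer $p\ge0$. The bound $J\gtrsim1/\eta$ and Eq. (9) force $\sigma\ge0$, and then Eq. (9) gives $J\asymp G/\eta$. We conclude that

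$$\frac1{m_b}\asymp U\,G(U),\qquad\alpha=1-\sigma,\qquad0\le\sigma\le\tfrac12.\tag{13}$$

The upper limit on $\sigma$ comes from Eq. (11), which also shows that $p=0$ when $\sigma=1/2$.

We can now bound the role of quantum geometry. Define

$$F=\det(h_{\mathbf k}+\eta),\qquad\ell(\mathbf y,\eta)=1+\max_{k_1}|F'/F|,$$

which depend only on the band energies. Markov's inequality states that a trigonometric polynomial $T$ of bounded degree obeys $\max|T'|\lesssim\delta^{-1}\max|T|$ on any interval of length $\delta\le1$.

On an interval of length $1/\ell$, $F$ varies by at most a factor $e$. The entries of $F\Pi$ are trigonometric polynomials bounded by $F$. Markov's inequality therefore gives $\|\Pi'\|\lesssim\ell$, and Eq. (10) becomes

$$\gamma(\mathbf y,\eta)\lesssim\ell(\mathbf y,\eta).\tag{14}$$

Applying Markov's inequality twice to $F$ gives $|(F'/F)'|\lesssim\ell^2$. If $\ell\ge2$, then $|F'/F|\ge\ell/4$ on an interval of length $\gtrsim1/\ell$. Hence

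$$\ell\lesssim1+\int dk_1\Big(\frac{F'}F\Big)^2\le1+N_b\int dk_1\sum_n\frac{\varepsilon_n'^2}{w_n^2}.$$

Let $I(\eta)=\eta\int_{\mathbf k}\sum_n\varepsilon_n'^2/w_n^3$. The intraband part of $J$ is $I/(4\eta)$, so the intraband part of $1/m_b$ has the order $UI(U)$. Using $w_n^{-2}=2\int_\eta^\infty(\varepsilon_n+\zeta)^{-3}d\zeta$, we obtain

$$U\,I(U)\lesssim\frac1{m_b}\lesssim U\Big[1+\int_U^\infty I(\zeta)\frac{d\zeta}\zeta\Big].\tag{15}$$

Neither bound involves the Bloch states. The integrand of $I$ is semialgebraic, so $I$ vanishes or $I\sim c\,\eta^{-\sigma_0}\ln^{p_0}(1/\eta)$. There are three cases:

- If $I=0$ or $\sigma_0<0$, then $(\alpha,p)=(1,0)$.
- If $\sigma_0=0$, then $\alpha=1$ and $p$ is $p_0$ or $p_0+1$.
- If $\sigma_0>0$, the two bounds have the same order, and $(\alpha,p)=(1-\sigma_0,p_0)$.

This proves (C).

These cases make $\alpha$ easy to read off. On each line the bands can be labeled analytically, by Rellich's theorem, and a zero of order $2n$ contributes a term of order $\eta^{-1/2n}$ to that line's share of $I$. Thus in one dimension $\alpha=1-1/(2n)$, where $2n$ is the lowest order of touching. In any dimension, Eq. (11) holds line by line and justifies dominated convergence. So $\alpha=1/2$ precisely when a set of lines of positive measure contains a quadratic touching.

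Finally, Fatou's lemma gives $\liminf_{\eta\to0}G\ge\int_{\mathbf k}\mathrm{tr}\,P'^2$. A divergent integrated quantum metric therefore implies $1/m_b\gtrsim U\ln(1/U)$. The law of Ref. [4] is the weakest enhancement that such a divergence can produce.

## IV. Allowed Exponents

Given Eq. (13), the necessity of the list (3) reduces to one claim: $p\le d-1$, with equality only if $\sigma=0$ or $\sigma=1/(2n)$ for an integer $n\geq 1$. The reason is that nonnegative polynomials vanish to even order, so the $k_1$ integral cannot produce a logarithm.

Order the bands as $\varepsilon_1\ge\varepsilon_2\ge\cdots$, and let $e_j$ be their elementary symmetric polynomials. These are nonnegative trigonometric polynomials in $\mathbf k$, and $e_j\asymp\varepsilon_1\cdots\varepsilon_j$. We can also write

$$\mathrm{tr}\,\Pi'^2=\eta^2F^{-4}\sum_lQ_l(\mathbf k)\,\eta^l.$$

The $Q_l$ are trigonometric polynomials by Cramer's rule. They are nonnegative by Eq. (8), because $F^4/(w_n^2w_m^2)$ is a polynomial in $\eta$ with nonnegative coefficients.

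Cover the $k_1$ circle by two half circles, parametrized by $x=\tan(k_1/2)$ or $x=\tan[(k_1-\pi)/2]$ in $[-1,1]$. At fixed $\mathbf y$, each $e_j$ and $Q_l$ is comparable to a polynomial in $x$ that is nonnegative on $\mathbb R$. Such a polynomial has the form $A\prod_i|x-z_i|^2$.

Let $\Theta$ consist of $0$ and the real parts of all these roots. For each $x$, let $\theta$ be the nearest point of $\Theta$ and put $r=|x-\theta|$. Every root obeys $|x-z_i|\ge r$, so $|x-z_i|\asymp\max(r,|\theta-z_i|)$.

Now cut $[-1,1]$ at $\Theta$, at the midpoints between its consecutive points, and wherever $r=|\theta-z_i|$. This gives a bounded number of intervals $r_-<r<r_+$, and on each of them

$$\varepsilon_j\asymp A_jr^{2a_j},\qquad\mathrm{tr}\,\Pi'^2\asymp g(r)\equiv\sum_l\frac{\eta^{l+2}B_l\,r^{2b_l}}{\prod_j\max(A_jr^{2a_j},\eta)^4}.\tag{16}$$

Here $a_j$ and $b_l$ are integers, and the constants are uniform in $\mathbf y$ and $\eta$. After a finite semialgebraic partition of the $\mathbf y$ domain, the integers are constant, and $r_\pm$, $A_j$ and $B_l$ are nonnegative semialgebraic functions of the variables $\tan(y_i/2)$.

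Fix a large constant $\Lambda$. If $r_+\le\Lambda r_-$, the integral of $g$ is comparable to $(r_+-r_-)g(r_+)$. Suppose instead that $r_+>\Lambda r_-$. Each term of $g$ is continuous and piecewise an even power of $r$, with break points $r_j=(\eta/A_j)^{1/2a_j}$ for $a_jA_j\ne0$. The power $-1$ never occurs, so

$$\int_{r_-}^{r_+}g\,dr\asymp r_-g(r_-)+r_+g(r_+)+\sum_{r_-<r_j<r_+}r_jg(r_j).\tag{17}$$

The first term is absent if $r_-=0$, since $g$ is bounded at fixed $\eta$.

To evaluate a break-point term, take a subinterval that contains $r_j$ and whose endpoints have ratio $\Lambda$. The total variation of $\Pi$ on it is comparable to $r_j\sqrt{g(r_j)}$. It is $\lesssim1$ by the argument preceding Eq. (10).

It is also $\gtrsim1$. Indeed, $\varepsilon_j\asymp\eta$ on the subinterval, and $\varepsilon_j$ changes by at least a factor of two across it if $\Lambda$ is large enough. The eigenvalue $\eta/(\varepsilon_j+\eta)$ of $\Pi$ then changes by $\gtrsim1$, and by Weyl's inequality so does $\Pi$. Hence

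$$r_jg(r_j)\asymp1/r_j=(A_j/\eta)^{1/2a_j}.$$

The endpoint terms are piecewise integer powers of $\eta$. Thus, for $\eta<1$ and up to a null set, $\gamma$ is comparable to a finite sum of terms

$$B(\mathbf y)\,\eta^{-\kappa}\,\mathbf 1[\eta_-(\mathbf y)<\eta<\eta_+(\mathbf y)],\qquad\kappa\in\mathbb Z\cup\Big\{\pm\frac12,\pm\frac14,\pm\frac16,\dots\Big\}.\tag{18}$$

Each term lives on a semialgebraic set, where $B>0$ and $0\le\eta_-<\eta_+\le1$ are semialgebraic.

We integrate over $\mathbf y$ by the classical method of monomialization and Mellin transformation [14]. The rectilinearization theorem [15] states the following. Given finitely many semialgebraic functions on a semialgebraic subset of $\mathbb R^{d-1}$, that set is, up to measure zero, a finite disjoint union of diffeomorphic images of sets $\Omega\times(0,1)^N$. Here $\Omega$ is bounded and open, and $N\le d-1$. On each piece, the Jacobian and every function are either zero or comparable in modulus to a monomial in $\mathbf z\in(0,1)^N$ with rational exponents.

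On one piece, let $B$ times the Jacobian be comparable to $\prod_iz_i^{\nu_i-1}$, and let $\eta_\pm\asymp\mathbf z^{\mu^\pm}$ or $\eta_-=0$. By Eq. (8), multiplying $\eta$ by a bounded factor changes $\gamma$ by a bounded factor. We may therefore widen the window in Eq. (18) to $C^{-1}\mathbf z^{\mu^-}<\eta<C\mathbf z^{\mu^+}$, with $C$ so large that its endpoints have ratio at least two.

For $s$ slightly above $\sigma$, the integral $\int_0^1\eta^{s-1}G\,d\eta$ is then comparable to a finite sum of terms

$$\frac1{s-\kappa}\left[\frac{C^{s-\kappa}}{\prod_{i=1}^N\big(\nu_i+(s-\kappa)\mu_i^+\big)}-\frac{C^{\kappa-s}}{\prod_{i=1}^N\big(\nu_i+(s-\kappa)\mu_i^-\big)}\right].\tag{19}$$

The second fraction is absent if $\eta_-=0$. The two $\mathbf z$ integrals converge separately, because the total is finite and the window has ratio at least two.

Expression (19) has poles of order at most $d-1$, except at $s=\kappa$, where the order is at most $d$. On the other hand, $\int_0^1\eta^{s-1}G\,d\eta\asymp(s-\sigma)^{-p-1}$ as $s\downarrow\sigma$. Therefore $p\le d-1$, and equality requires $\sigma$ to be one of the numbers $\kappa$. Since $0\le\sigma\le1/2$, the claim follows. It resembles the known restriction on poles of maximal order of local zeta functions [16], which we have not used.

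It remains to realize every entry of Eq. (3). First we note that any trigonometric-polynomial matrix $\tilde h\ge0$ can be attached to a connected flat band. Put

$$h_{\mathbf k}=O\big[\tilde h_{\mathbf k}\oplus(1-\psi_{\mathbf k}\psi_{\mathbf k}^\dagger)\big]O^\dagger,\qquad\psi_{\mathbf k}=\frac{(1,e^{ik_1},\dots,e^{ik_d})^T}{\sqrt{d+1}},$$

with a constant unitary $O$. Then $G\asymp1+\tilde G$, where $\tilde G$ is Eq. (8) for $\tilde h$.

The block of $P$ between adjacent cells in direction $j$ is $OM_jO^\dagger$, where $M_j$ has a nonzero off-diagonal entry coming from $\psi\psi^\dagger$. Each entry of $OM_jO^\dagger$ is a real-analytic function of $O$ that does not vanish identically. For generic $O$ all these entries are nonzero, so the flat band is connected.

We bound $\tilde G$ from above by Eq. (14), whose proof did not use a flat band. For lower bounds we use the Cauchy–Schwarz inequality: if $\Pi$ changes by $\gtrsim1$ over a distance $\delta$ in $k_1$, then $\gamma\gtrsim1/\delta$. Let $X=\sin k_1$ and $Y=\sin k_2\cdots\sin k_{m+1}$ with $1\le m\le d-1$. The probability density of $|Y|$ near zero is comparable to $\ln^{m-1}(1/|Y|)$.

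*Case (i) and one dimension.* For $\tilde h=X^{2n}$, both bounds give $\tilde G\asymp\eta^{-1/2n}$. Together with $\tilde h=0$, this covers case (i) and the whole list for $d=1$.

*Case (ii).* Take $\tilde h=X^2Y^{2a}+Y^{2b}$ with integers $0\le a<b$, and $m=p+1$. Integrating over $X$ gives

$$\gamma\lesssim\frac{\eta^2|Y|^a}{(Y^{2b}+\eta)^{5/2}},$$

with a matching lower bound when $|Y|\asymp\eta^{1/2b}$. Thus $\tilde G\asymp\eta^{-1/2+(a+1)/2b}\ln^p(1/\eta)$. The exponent $\alpha=\frac12+\frac{a+1}{2b}$ takes every rational value in $(1/2,1]$.

*Case (iii) with $\alpha=1$.* Take $m=d-1$ and $\tilde h=vv^T$ with $v=(X,Y)^T$. Here $F=\eta(X^2+Y^2+\eta)$, so $\ell\lesssim1/\max(|Y|,\sqrt\eta)$. For $|Y|>\sqrt\eta$, the entry $\Pi_{11}$ falls by at least $1/3$ between $X=0$ and $X=|Y|$. Hence $\tilde G\asymp\ln^{d-1}(1/\eta)$.

*Case (iii) with $\alpha=1-1/(2n)$.* Take $m=d-1$, $f=Y^n$ and

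$$\tilde h=V^TV,\qquad V=\begin{pmatrix}X^{n-1}&f^{n-1}\\0&Xf^{n-2}\end{pmatrix}.$$

Its determinant is $D=X^{2n}f^{2n-4}$, its trace is $T\asymp(|X|+|f|)^{2n-2}$, and $F=D+\eta(T+\eta)$. With $\rho=\max(|f|,\eta^{1/(2n-2)})$,

$$\frac{|T'|}{T+\eta}\lesssim\frac1\rho,\qquad\frac{|D'|}F\lesssim\Big(\frac{f^{2n-4}}{\eta\rho^{2n-2}}\Big)^{1/2n}.$$

Both right-hand sides are at most $(\eta\rho^2)^{-1/2n}$. Therefore $\gamma\lesssim\eta^{-1/2n}/\max(|Y|,Y_0)$, where $Y_0=\eta^{1/[2n(n-1)]}$.

For $|Y|>Y_0$, the lower band is comparable to $D/T$, which rises from zero at $X=0$ to order $\eta$ at $X=\eta^{1/2n}|Y|\le|f|$. The upper bound is thus attained there, and $\tilde G\asymp\eta^{-1/2n}\ln^{d-1}(1/\eta)$. This completes the proof of (B).

## V. Two-Band Applications

We now compute exact coefficients for two lattices with a two-point basis. In both, $h_{\mathbf k}$ is real and reversing $k_1$ exchanges the sublattices. The exchange symmetry makes $\beta$ uniform. Reality makes $\xi=0$ optimal in Eq. (6), since $(e^{-\tau h})'$ is real while $i[\xi,e^{-\tau h}]$ is imaginary. With $\varepsilon$ the dispersive band,

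$$\frac1{m_b}=\frac{4\eta^2J}{1+\int_{\mathbf k}\frac{\eta^2}{(\varepsilon+\eta)^2}},\qquad J=\int_{\mathbf k}\left[\frac{\varepsilon'^2}{4(\varepsilon+\eta)^3}+\frac{|h'_{+-}|^2}{\eta(\varepsilon+\eta)(\varepsilon+2\eta)}\right],\tag{20}$$

and $4\eta/U=1+\int_{\mathbf k}\eta/(\varepsilon+\eta)$. After an integration by parts, this is the two-band formula of Ref. [4].

For the Mielke lattice we use Cartesian momenta and the physical site positions, which only shifts $\xi$. Set the nearest-neighbor spacing $a$ to one, and write $c_i=\cos k_i$ and $s_i=\sin k_i$. With $t>0$ and Pauli matrices $\tau_i$,

$$h_{\mathbf k}=2t\big[1+c_xc_y+(c_x+c_y)\tau_x-s_xs_y\tau_z\big].$$

Then $\varepsilon=4t(1+c_xc_y)$, and $|h'_{+-}|^2=4t^2s_y^2$ for the $x$ direction. The flat band is connected: $P_{AB}=-(c_x+c_y)/[2(1+c_xc_y)]$ has a nonzero overlap with $c_x+c_y$, so by symmetry all its nearest-neighbor elements are nonzero.

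Let $\delta=\eta/(4t)$, and let $\mathrm K$ and $\mathrm E$ be the complete elliptic integrals of modulus $1/z$. The $k_x$ average of $1/(z+c_xc_y)$ is $(z^2-c_y^2)^{-1/2}$. Integrating the intraband term by parts and splitting the interband term into partial fractions gives

$$J=-\frac1{16\pi t}\frac{d\mathrm K}{dz}\Big|_{z=1+\delta}+\frac t{\eta^2}\big[\Phi(1+\delta)-\Phi(1+2\delta)\big],$$

$$\Phi(z)=\int_{\mathbf k}\frac{s_y^2}{z+c_xc_y}=\frac2\pi\Big[z\mathrm E-\Big(z-\frac1z\Big)\mathrm K\Big].$$

At $z=1+\delta$, the standard expansions give $d\mathrm K/dz=-1/(2\delta)+O(\ln\delta)$ and $\Phi=\frac2\pi-\frac\delta\pi[\ln(8/\delta)-1]+O(\delta^2\ln\delta)$. Up to $O(\ln\delta)$, the intraband and interband parts of $J$ are thus $1/(8\pi\eta)$ and $[\ln(2/\delta)-1]/(4\pi\eta)$. The denominator in Eq. (20) is $1+O(\delta)$, and $4\eta=U[1+O(\delta\ln\delta)]$. Restoring $a$,

$$\frac1{m_b}=\frac{Ua^2}{4\pi}\Big[\ln\frac{32t}U-\frac12\Big]+O\Big(\frac{U^2a^2}t\ln^2\frac tU\Big).\tag{21}$$

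This replaces the fit $Ua^2\ln(64t/U)/(5\pi)$ of Ref. [4], which crosses the leading terms of Eq. (21) near $U=0.16t$. The prefactor $1/(4\pi)$ agrees with the one reported for Cooper pairs in mean-field theory [7]. The intraband part is $Ua^2/(8\pi)$ to leading order, so this lattice attains the one extra logarithm that (C) allows.

Our second example has point touchings that are quadratic in one direction and quartic in the other:

$$h_{\mathbf k}=t\,vv^T,\qquad v=\frac1{\sqrt2}\begin{pmatrix}g+f\\g-f\end{pmatrix},\qquad f=\sin k_1,\quad g=1-\cos k_2.$$

Here $\varepsilon=t(f^2+g^2)$ and $|h'_{+-}|^2=t^2g^2\cos^2k_1$. As on the Mielke lattice, the flat band is singular, since $P_{\mathbf k}$ is discontinuous at the touchings $(0,0)$ and $(\pi,0)$.

Set $t=1$, and rescale $k_1$ by $\eta^{1/2}$ and $k_2$ by $\eta^{1/4}$ around each touching. Dominated convergence gives

$$J\sim\frac{\eta^{-5/4}}{\pi^2}\int_{-\infty}^\infty df\int_0^\infty\frac{dg}{\sqrt{2g}}\left[\frac{f^2}{(f^2+g^2+1)^3}+\frac{g^2}{(f^2+g^2+1)(f^2+g^2+2)}\right].$$

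In polar coordinates these are Euler beta integrals. Using $\eta\sim U/4$ and restoring $t$,

$$\frac1{m_b}\sim\frac{\sqrt2}\pi\,\mathrm B\Big(\frac12,\frac14\Big)\Big[\frac1{32}+\frac{2^{3/4}-1}6\Big]t^{1/4}U^{3/4}\approx0.342\,t^{1/4}U^{3/4}.\tag{22}$$

The logarithmic law therefore fails even for a two-band singular flat band with point touchings and uniform pairing. The second term in the bracket is the quantum-metric contribution. It supplies about 78% of the total but has the same order as the intraband term, as (C) requires.

## VI. Conclusion

We showed that a pair in a flat lowest band of a finite-range lattice always has an inverse mass of the form $U^\alpha\ln^p(1/U)$ at weak coupling, and that $\sqrt U$ is the optimal ceiling. For connected flat bands, Eq. (3) lists exactly the laws that occur in each dimension. The known laws $U$ and $U\ln(1/U)$ are two members of an infinite family. The band energies fix the power of $U$. The quantum metric supplies the baseline of order $U$, contributes to the prefactor, and adds at most one logarithm.

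Statements (B) and (C) assume a connected flat band, and without that assumption only (A) is proved. All results concern two particles. Whether the superfluid weight at finite filling obeys the same list is left open.

## References

[1] S. Peotta and P. Törmä, Nat. Commun. **6**, 8944 (2015).

[2] P. Törmä, L. Liang, and S. Peotta, Phys. Rev. B **98**, 220511(R) (2018).

[3] K.-E. Huhtinen, J. Herzog-Arbeitman, A. Chew, B. A. Bernevig, and P. Törmä, Phys. Rev. B **106**, 014518 (2022).

[4] M. Iskin, Phys. Rev. A **103**, 053311 (2021); arXiv:2102.03530.

[5] M. Iskin, Phys. Rev. A **105**, 023312 (2022); arXiv:2109.06000.

[6] M. A. Keskiner and M. Iskin, arXiv:2606.06017.

[7] M. Iskin, Phys. Rev. A **99**, 053608 (2019).

[8] Y.-R. Wu, X.-F. Zhang, C.-F. Liu, W.-M. Liu, and Y.-C. Zhang, Sci. Rep. **11**, 13572 (2021).

[9] G. Jiang, P. Törmä, and Y. Barlas, arXiv:2407.14919.

[10] S. M. Chan, B. Grémaud, and G. G. Batrouni, arXiv:2206.10651.

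[11] Z. Ducorsky and J. Shapiro, arXiv:2612.45867.

[12] J. Zhao, R. Liu, X.-Y. Song, and K. T. Law, arXiv:2606.22479.

[13] G. Comte, J.-M. Lion, and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000); R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011), Theorem 1.3.

[14] M. F. Atiyah, Commun. Pure Appl. Math. **23**, 145 (1970).

[15] R. Cluckers and D. J. Miller, *Lebesgue classes and preparation of real constructible functions*, arXiv:1209.3439, Theorem 1.5.

[16] J. Nicaise and C. Xu, Duke Math. J. **165**, 217 (2016).
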